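\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Prop]{Example}
\newtheorem*{Defi}{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Tropical canonical divisors in residue characteristic $p$]{Realizability of tropical canonical divisors in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the realizability criterion of M\"oller, Ulirsch and Werner for tropical canonical divisors to valued fields of residue characteristic $p>0$. Let $\Gamma$ be a general tropical curve of genus $g$. For every prime $p$, in equal or mixed characteristic, a divisor in $|K_\Gamma|$ is realizable if and only if its defining function is the first term of a finite tower of piecewise linear functions, modelled on the iterates of the Cartier operator. It is then realized on every curve with skeleton $\Gamma$. We also determine when the characteristic zero criterion survives: on general curves exactly for $p\ge g$, and on all stable tropical curves exactly for $p\ge 2g-3$.
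\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A tropical object is called \emph{realizable} if it is the tropicalization of an algebraic one. For effective canonical divisors, M\"oller, Ulirsch and Werner \cite{MUW} decided realizability in residue characteristic zero, and they asked for an approach that works in every characteristic. In this article we show that the answer changes when the residue characteristic is small, and we determine it for every prime on a general tropical curve.

\subsection*{Realizability of tropical canonical divisors}
Let $\Gamma$ be a stable tropical curve of genus $g\geq 2$, with vertex weights $h$ and canonical divisor $K_\Gamma=\sum(2h(v)-2+|v|)\,v$. For a piecewise linear function $f$ with integer slopes, $\dv(f)$ records the sum of the outgoing slopes at each point. We put $R(D)=\{f: D+\dv(f)\ge0\}$.

Throughout, $K$ is an algebraically closed, spherically complete field with value group $\RR$. Every real-valued field embeds into such a field. Let $p$ be the residue characteristic. If $p>0$, put $\lambda=\val(p)\in(0,\infty]$, so that $\lambda=\infty$ means equal characteristic. A function $f\in R(K_\Gamma)$ is \emph{realized} on a smooth projective curve $X/K$ with skeleton $\Gamma$ if $K_\Gamma+\dv(f)$ is the specialization of an effective canonical divisor on $X$. For given $(p,\lambda)$, we call $f$ \emph{realizable} if this happens for some $K$ and $X$.

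A \emph{cycle} is an embedded circle in $\Gamma$. A point of weight zero is \emph{inconvenient} for $f$ if all outgoing slopes are non-zero and one of them is less than minus the sum of the positive ones. (This is the notion of \cite{MUW} written in terms of slopes, as in \cite{Dup}.) The \emph{cycle conditions} on $f$ are the following.
\begin{itemize}
\item[i)] Every inconvenient point $v$ lies on a cycle along which $f\ge f(v)$.
\item[ii)] Every segment on which $f$ has a constant value $c$ lies on a cycle along which $f\ge c$.
\end{itemize}
By \cite[Theorem~1]{MUW}, for $p=0$ a function $f\in R(K_\Gamma)$ is realizable if and only if it satisfies the cycle conditions. A vertex with slopes $(1,1,-3)$, for instance, needs a cycle because $z^{-2}(z-1)^{-2}dz$ has residues $\pm2$. This reason disappears for $p=2$.

\subsection*{The criterion in residue characteristic $p$}
Let $\Gamma$ be trivalent with all weights zero, and let $q\geq2$ be an integer. A vertex is \emph{$q$-inconvenient} for $f$ if its outgoing slopes satisfy
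\[
s_1+s_2+s_3<0\qquad\text{and}\qquad \fl{s_1/q}+\fl{s_2/q}+\fl{s_3/q}=-1 .
\]
A point is \emph{$q$-critical} for $f$ if it is a $q$-inconvenient vertex, or if it lies on a closed segment on which $f$ is linear with slope divisible by $q$.

\begin{Defi}
A \emph{tower} of length $n$ is a sequence $f_0,\dots,f_n$ with $f_i\in R(p^iK_\Gamma)$ that has the following properties.
\begin{itemize}
\item[(T1)] For $i<n$ we have $f_i-\lambda\le f_{i+1}\le f_i$, and the slopes of $f_{i+1}$ are divisible by $p^{i+1}$ wherever $f_{i+1}>f_i-\lambda$.
\item[(T2)] For $i<n$ we have $f_{i+1}=f_i$ at every $p^{i+1}$-critical point of $f_i$.
\item[(T3)] The slopes of $f_n$ have absolute value less than $p^{n+1}$, and every $p^{n+1}$-critical point $x$ of $f_n$ lies on a cycle along which $f_n\ge f_n(x)$.
\end{itemize}
\end{Defi}

For $n=0$ this says that $f_0$ has slopes of absolute value less than $p$ and satisfies the cycle conditions. For $\lambda=\infty$ the functions $f_i/p^i$ lie in $R(K_\Gamma)$. They play the role of the tropicalizations of $C^i\omega$, where $C$ is the Cartier operator.

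Let $\ell_e$ be the edge lengths and $\ell_{\min}$ their minimum. Put $N=g-1$ if $\lambda=\infty$. Otherwise let $N$ be the least integer $N\geq 0$ with $p^N>4g-4+2N\lambda/\ell_{\min}$. We call $\Gamma$ \emph{general} if it is trivalent with all weights zero and
\begin{equation}\label{eq:gen}
\sum_e m_e\ell_e\notin\ZZ\lambda\qquad\text{for all integer vectors $(m_e)\ne0$ with $|m_e|\le 4gp^N$.}
\end{equation}
Here $\ZZ\lambda=0$ if $\lambda=\infty$. Locally on each maximal open cone of $M_g^{\rm trop}$ this excludes finitely many hyperplanes, so the edge lengths may well be rational.

\begin{mainthm}\label{thm:main}
Let $p$ be any prime, let $\lambda\in(0,\infty]$, and let $\Gamma$ be general. For $f\in R(K_\Gamma)$ the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is realizable;
\item[(b)] $f$ is realized on every curve $X/K$ with skeleton $\Gamma$;
\item[(c)] $f$ is the first term of a tower of length $N$.
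\end{itemize}
\end{mainthm}

Condition (c) is a finite combinatorial condition. It really depends on $\lambda$, see Example~\ref{ex:three}.

\subsection*{The range of the cycle conditions}
Our second result says exactly how far the theorem of \cite{MUW} extends without change.

\begin{mainthm}\label{thm:range}
Let $p$ be a prime and $\lambda\in(0,\infty]$.
\begin{itemize}
\item[(i)] If $p\ge g$, the cycle conditions characterize realizability on every general curve of genus $g$. If $p<g$, there are general curves of genus $g$ on which they are neither necessary nor sufficient.
\item[(ii)] The cycle conditions characterize realizability on all stable tropical curves of genus $g$ if and only if $p\ge 2g-3$.
\end{itemize}
\end{mainthm}

One case is left open: we give no criterion for curves that are not general when $p\le 2g-4$. The obvious candidate is false. Example~\ref{ex:wall} shows that (c) does not imply (a) on all trivalent curves.

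\subsection*{Related work}
The proof in \cite{MUW} rests on the smoothing theorem of \cite{BCGGM}. Temkin and Tyomkin \cite{TT} reproved that theorem by non-Archimedean methods in residue characteristic zero, and suggested that finer reduction data might be needed in residue characteristic $p$. We use their residue function. Grushevsky, Holmes and M\"oller \cite{GHM} constructed the multi-scale compactification over $\ZZ$ and proved, for holomorphic strata, that it is smooth with normal crossing boundary at the primes $p>2g-2$. We therefore regard that range of Theorem~\ref{thm:range}(ii) as essentially known, although our proof is different. The new points there are the prime $2g-3$ and the sharpness of the bound.

The functions $f_i$ are close in spirit to Temkin's profile functions of wild covers \cite{Tem}. Exact forms play a related role in \cite{BT,Hip}. The tropical convexity of the realizability locus for $p=0$ is due to Dupraz \cite{Dup}. Chang, Dupraz, Iriarte, Jensen, Karp, Payne and Wang \cite{CDI} showed, again for $p=0$, that this locus is the tropicalization of a single canonical series exactly when it has dimension $g-1$. Lemma~\ref{le:max} is a variant of their principle, and it lets us avoid any smoothing theorem in the proof of Theorem~\ref{thm:main}. For pluricanonical divisors in characteristic zero see \cite{RS}.

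\section{Differentials on skeleta}

Let $X/K$ be a curve with skeleton $\Gamma$ and $\omega\neq0$ a regular differential on $X$. We write $|\cdot|=\exp(-\val)$, and $v_p$ for the $p$-adic valuation on $\QQ$.

\subsection{Norms and reductions}
The following facts are standard and hold in every characteristic, see \cite[Lemma~3.3.2]{BT} and \cite[Section~2]{TT}. The relative dualizing sheaf of a semistable model defines a norm on differentials, and we put $f_\omega(x)=\log\|\omega\|_x$ for $x\in\Gamma$. The divisor of $\omega$ specializes to $K_\Gamma+\dv(f_\omega)$. Thus the functions realized on $X$ are exactly the $f_\omega$.

After rescaling, $\omega$ reduces at $x$ to a non-zero meromorphic form $\eta_x$ on a curve of genus $h(x)$. At the point given by a tangent direction of $\Gamma$ along which $f_\omega$ has slope $s$, the form $\eta_x$ has order $-s-1$. It is regular elsewhere. On the annulus over an edge $e$, with coordinate $t$, we have
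\begin{equation}\label{eq:laurent}
\omega=\sum_{\nu\in\ZZ}c_\nu t^\nu\frac{dt}t,\qquad f_\omega=\max_\nu\bigl(\log|c_\nu|+\nu\log|t|\bigr).
\end{equation}

\subsection{Residues}
The residue $r_e=c_0$ depends only on an orientation of $e$ \cite[Section~2.3]{FvdP}. After the same rescaling it reduces, up to sign, to the residue of $\eta_x$ at an endpoint $x$ of $e$.

\begin{Lemma}\label{le:res}
Every edge $e$ with $r_e\ne0$ lies on a cycle all of whose edges satisfy $|r_{e'}|\ge|r_e|$. In particular $r_e=0$ for bridges, and $|r_e|$ takes at most $g$ non-zero values.
\end{Lemma}

\begin{proof}
We first check that the outgoing residues at a vertex $v$ add up to zero. Subdivide the loops, and remove from $X^{\rm an}$ an open annulus from the middle of each edge at $v$. What remains is an affinoid $U\sqcup U'$, where $U$ is the component of $v$. Rational functions without poles on an affinoid are dense in its ring of functions \cite{FM}. So there is such a function $\theta$ with $|\theta-1|<\epsilon$ on $U$ and $|\theta|<\epsilon$ on $U'$. The residues of $\theta\omega$ at its poles add up to zero. By the residue theorem on the removed annuli \cite[Section~2.3]{FvdP}, their sum is $\pm\sum_{e\ni v}r_e+O(\epsilon)$. Now let $\epsilon\to0$.

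Suppose that the ends of $e$ are not connected by edges $e'\ne e$ with $|r_{e'}|\ge|r_e|$. Summing the vertex relations over the component of one end writes $r_e$ as a sum of smaller elements, which is impossible. Finally, the first Betti number of the subgraph $\{|r_e|\ge c\}$ jumps at each non-zero value $c$.
\end{proof}

\section{Towers of rational functions}

In Sections 2--4 the curve $\Gamma$ is trivalent with all weights zero. Then $f\in R(dK_\Gamma)$ means that $f$ is convex on every edge and that its outgoing slopes at every vertex add up to at least $-d$. Summing $dK_\Gamma+\dv(f)$ over a set $\{f>c\}$ shows that all slopes have absolute value at most $d(2g-2)$. For every cycle $\gamma$ we have $-\dist(\cdot,\gamma)\in R(K_\Gamma)$.

A \emph{run} of a tower at a vertex $v$ is a maximal interval $[a,b]$ of indices with $f_{i+1}(v)=f_i(v)-\lambda$ for $a\le i<b$. By (T1), the outgoing slopes of $f_i$ at $v$ weakly increase with $i$ along a run. Moreover the slopes $s_1,s_2,s_3$ of $f_a$ satisfy
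\begin{equation}\label{eq:run}
p^a\mid s_j,\qquad s_1+s_2+s_3\ge-p^a .
\end{equation}

\begin{Lemma}\label{le:convex}
The termwise maximum of two towers of length $n$ is a tower.
\end{Lemma}

\begin{proof}
Let $F_i=\max(f_i,f_i')$. Then $F_i\in R(p^iK_\Gamma)$, and (T1) and the slope bound in (T3) are immediate. Put $q=p^{i+1}$. It suffices to show that a $q$-critical point of $F_i$ is $q$-critical for one of the functions attaining the maximum there. For points on segments this is clear.

Let $v$ be $q$-inconvenient for $F_i$, with $F_i(v)=f_i(v)$. Let $a$ be the start of the run of $(f_\bullet)$ at $v$ that contains $i$. The slopes $s_j\le s_j'\le s_j''$ of $f_a$, $f_i$, $F_i$ satisfy $\sum s_j\ge-p^a$ and $\sum s''_j<0$. Hence $s_j''-s_j<p^a$. As $p^a$ divides $s_j$ and $q$, we get $\fl{s_j'/q}=\fl{s''_j/q}$. So $v$ is $q$-inconvenient for $f_i$.
\end{proof}

\begin{Lemma}\label{le:extend}
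Every tower of length $n$ extends to a tower of length $n+1$.
\end{Lemma}

\begin{proof}
Let $q=p^{n+1}$ and put
\[
f_{n+1}=\max(f_n-\lambda,\sigma),\qquad \sigma=\max_\gamma\bigl(\min_\gamma f_n-q\dist(\cdot,\gamma)\bigr),
\]
where $\gamma$ runs over the cycles. Then $f_{n+1}\in R(qK_\Gamma)$, and its slopes are at most $q$ in absolute value. The slope bound for $f_n$ gives $\sigma\le f_n$, so (T1) holds. Condition (T3) for $f_n$ gives $\sigma=f_n$ at the $q$-critical points, so (T2) holds.

It remains to check (T3). A horizontal segment of $f_{n+1}$ consists of horizontal segments of $f_n-\lambda$ and of $\sigma$, and both kinds come with a suitable cycle. A $pq$-inconvenient vertex $v$ of $f_{n+1}$ has exactly one negative slope and a negative slope sum. If $f_{n+1}(v)>\sigma(v)$, then $v$ is $q$-inconvenient for $f_n$, and the cycle for $f_n$ serves. Otherwise let $\gamma$ attain the maximum defining $\sigma(v)$. If $v\notin\gamma$, one outgoing slope equals $q$, and the slope sum is non-negative. So $v\in\gamma$, and $\gamma$ serves.
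\end{proof}

\section{The tower of a differential}

Let $X/K$ have skeleton $\Gamma$, and let $\omega\ne0$. Then $X$ is a Mumford curve, so $X^{\rm an}$ embeds locally into $\PP^1$.

\subsection{Higher norms}
A point $y\in X(K)$ lies in a component of $X^{\rm an}\setminus\Gamma$, which is an open unit disc. In a coordinate $\tau$ on this disc centred at $y$, write $\omega=\sum_{k\ge1}b_k\tau^{k-1}d\tau$ and put
\[
\|\omega\|_{i,y}=\max_{1\le k\le p^i}\Bigl|\frac{p^i}{k}\,b_k\Bigr| .
\]
Since $p^i/k\in\ZZ_{(p)}$, this makes sense in every characteristic. Under a change of coordinate, $\sum_{k\le p^i}(p^i/k)b_k\tau^k$ transforms by substitution modulo $\tau^{p^i+1}$. Indeed, this is a universal identity over $\ZZ_{(p)}$, and it is clear over $\QQ$, where the polynomial is a truncation of $p^i\int\omega$. Hence $\|\omega\|_{i,y}$ does not depend on $\tau$. For $x\in\Gamma$ we define
\[
f_i(x)=\log\sup\{\|\omega\|_{i,y}: y \text{ retracts to }x\}.
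\]

Near a vertex $v$, choose a coordinate $z$ in which the three edges point to $0,1,\infty$, and write $\omega=H\,dz$. Let $\delta(x)$ be the logarithm of the radius of $x$ in the $z$-line. It vanishes at $v$ and has outgoing slopes $-1,-1,1$. Denote Hasse derivatives by $H^{[k]}$. Taking for $\tau$ a multiple of $z-y$ gives
\begin{equation}\label{eq:vertex}
f_i(x)=\max_{1\le k\le p^i}\bigl(\log|p^i/k|+\log\|H^{[k-1]}\|_x+k\delta(x)\bigr).
\end{equation}

On an edge, use \eqref{eq:laurent} and $t=y(1+\tau)$. Then $b_k=\sum_\nu\binom{\nu-1}{k-1}c_\nu y^\nu$. The number $\frac{p^i}{k}\binom{\nu-1}{k-1}$ is $p$-integral, and it equals $\frac{p^i}{\nu}\binom{\nu}{k}$ for $\nu\neq0$. Also, $\binom{\nu-1}{k-1}$ is prime to $p$ when $k$ is a power of $p$ dividing $\nu$. Therefore, with the convention $\infty\cdot0=0$,
\begin{equation}\label{eq:edge}
f_i=\max_\nu\Bigl(\log|c_\nu|+\nu\log|t|-\lambda\max\bigl(0,i-v_p(\nu)\bigr)\Bigr).
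\end{equation}

In particular $f_0=f_\omega$. On an edge $e$ we have $f_i\ge\log|r_e|$, with equality on horizontal segments of $f_i$. The functions $f_i$ are finite. For $\lambda<\infty$ this is clear. For $\lambda=\infty$, formula \eqref{eq:edge} says that $f_i=p^if_{C^i\omega}$. Now $f_0$ has a horizontal segment at its maximum, so some $r_e$ is non-zero, and hence $C^i\omega\ne0$.

\subsection{The local conditions}

\begin{Prop}\label{prop:local}
For all $i\geq0$ we have $f_i\in R(p^iK_\Gamma)$, and {\rm(T1)} and {\rm(T2)} hold.
\end{Prop}

\begin{proof}
By \eqref{eq:edge} and \eqref{eq:vertex}, $f_i$ is continuous, piecewise linear and convex on edges. Since $H^{[k-1]}$ is analytic, the slopes of $\log\|H^{[k-1]}\|$ at $v$ have non-negative sum. So those of $f_i$ add up to at least $-p^i$. Condition (T1), and (T2) on segments, can be read off from \eqref{eq:edge}.

Let $q=p^{i+1}$, and let $v$ be a vertex with $f_{i+1}(v)<f_i(v)$. We must show that $v$ is not $q$-inconvenient for $f_i$. Rescale so that $f_i(v)=0$. On the edges towards $j=0,1,\infty$ use the coordinates $u_j=1/z,\ 1/(z-1),\ z$. Let $c_{j,\nu}$ be the Laurent coefficients of $\omega$ and $s_j$ the outgoing slopes of $f_i$. Formula \eqref{eq:edge} shows the following.
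\begin{itemize}
\item If $q\mid\nu$, then $|c_{j,\nu}|\le e^{f_{i+1}(v)}<1$.
\item If $q\nmid\nu$, then $|(p^i/\nu)c_{j,\nu}|\le1$. The largest such $\nu$ for which equality holds is $s_j$. In particular $q\nmid s_j$.
\end{itemize}
The Mittag-Leffler expansion gives $\omega=\omega'+\omega''$, where
\[
\omega'=\sum_j\ \sum_{\nu>0,\ q\nmid\nu}c_{j,\nu}u_j^\nu\frac{du_j}{u_j}
\]
and $\omega''$ collects the terms with $q\mid\nu$ and the simple poles. All Laurent coefficients of $\omega''$, in each $u_j$, have absolute value less than $1$. Put
\[
P=\sum_j\ \sum_{\nu>0,\ q\nmid\nu}\frac{p^i}{\nu}\,c_{j,\nu}u_j^\nu .
\]
For $q\nmid\nu$, the coefficient of $u_j^\nu$ in the Laurent expansion of $P$ is $p^i/\nu$ times the corresponding coefficient of $\omega'$. This holds term by term, as an identity in $\ZZ_{(p)}$. So $P$ reduces to a rational function $\Phi$ with poles only at $0,1,\infty$. Among the exponents of $u_j$ in $\Phi$ that are not divisible by $q$, the largest is $s_j$.

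Suppose that $\sum\fl{s_j/q}=-1$. The terms of $\Phi$ at $j$ with exponent larger than $s_j$ form a $q$-th power. Since $H^1(\PP^1,\mathcal O(-1))=0$, there is a function $\Psi$, regular away from $0,1,\infty$, such that $\Phi-\Psi^q$ has pole order at most $s_j$ at each $j$. This difference is non-zero, because $q\nmid s_j$. Hence $\sum s_j\ge0$, and $v$ is not $q$-inconvenient.
\end{proof}

\subsection{Termination}

\begin{Prop}\label{prop:nec}
If $\Gamma$ is general, then $f_\omega$ is the first term of a tower of length~$N$.
\end{Prop}

\begin{proof}
We first find $n\le N$ such that all slopes of $f_n$ are less than $p^{n+1}$ in absolute value.

Let $\lambda<\infty$. If $f_N$ has outgoing slope $s$ at $v$ along an edge $e=vw$, then
\[
s\ell_e\le f_N(w)-f_N(v)\le f_0(w)-f_0(v)+N\lambda\le(2g-2)\ell_e+N\lambda .
\]
So every outgoing slope at a vertex is less than $p^N/2$. As the three slopes add up to at least $-p^N$, each is greater than $-2p^N$. By convexity on edges, $n=N$ works.

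Let $\lambda=\infty$, and suppose that each of the functions $f_i/p^i\in R(K_\Gamma)$, $0\le i\le g-1$, has a slope of absolute value at least $2$. Fix $i$, and let $v$ be a highest point on the closed segments with such a slope. By convexity $v$ is a vertex. One outgoing slope of $f_i/p^i$ at $v$ is at most $-2$ and none exceeds $1$. So the other two are $1,1$ or $1,0$.

Above $v$ all slopes lie in $\{0,\pm1\}$, so every higher vertex has an outgoing slope $1$ or $0$. Following edges of slope $1$, we obtain two different ascending paths from $v$, one of them possibly trivial, which end at vertices with a horizontal segment. The values $\rho_i,\rho_i'$ of $f_i$ at their ends are of the form $\log|r_e|$, and
\[
\rho_i-\rho_i'=p^i\sum_e m^{(i)}_e\ell_e,\qquad 0\ne m^{(i)}\in\{0,\pm1\}^{E(\Gamma)}.
\]
By Lemma~\ref{le:res} there are at most $g$ such values. Hence the multigraph with the $g$ edges $\{\rho_i,\rho_i'\}$ contains a circuit, indexed by a set $I\neq\emptyset$. It yields $\sum m_e\ell_e=0$ with $m=\sum_{i\in I}\pm p^im^{(i)}$. The vector $m$ is non-zero modulo $p^{1+\min I}$, contradicting \eqref{eq:gen}. So $n$ exists in this case too.

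Now let $x$ be $q$-critical for $f_n$, where $q=p^{n+1}$. We claim that $f_n(x)=\log|r_e|$ for an edge $e$ containing $x$. This is clear if $x$ lies on a horizontal segment. If $x$ is a $q$-inconvenient vertex, then $f_{n+1}(x)=f_n(x)$ by (T2). By (T1) the slopes of $f_{n+1}$ at $x$ are multiples of $q$ and are bounded by those of $f_n$, so they are non-positive. Their sum is at least $-q$, so one of them is zero, and the claim follows. Lemma~\ref{le:res} now gives the cycle required in (T3). We conclude by Proposition~\ref{prop:local} and Lemma~\ref{le:extend}.
\end{proof}

\section{Counting parameters}

Put $A=\ZZ\lambda+\sum_e\ZZ\ell_e\subset\RR$. Given a linear piece of a function on an edge, extend it linearly and evaluate at an end of the edge. The class of this number in $\RR/A$ does not depend on the end. We call it the \emph{offset} of the piece.

\subsection{The number of offsets}

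\begin{Prop}\label{prop:count}
Let $f_0,\dots,f_n$ be a tower, and assume \eqref{eq:gen} with $n$ in place of $N$. Then $f_0$ has at most $g$ different offsets.
\end{Prop}

\begin{proof}
An \emph{$i$-piece} is a maximal segment of an edge on which $f_i$ is linear with a slope of $p$-adic valuation exactly $i$. A \emph{cycle level} is a number of the form $\min_\gamma f_n$ for a cycle $\gamma$. There are at most $g$ cycle levels, since $b_1(\{f_n\ge c\})$ jumps at each of them.

\emph{Step 1: a forest.} We define a graph $F$. Its nodes are of two kinds. The first kind are the classes of the cycle levels in $\RR/\ZZ\lambda$. The second kind are the pairs $(v,c)$, where $v$ is a vertex and $c$ is the class of some $f_i(v)$ but not of a cycle level. Thus every pair $(v,i)$ determines a node. For each $i$-piece that is a whole edge $vw$, we join the nodes determined by $(v,i)$ and $(w,i)$.

A circuit in $F$ gives a relation $\sum m_e\ell_e\in\ZZ\lambda$. Here $m_e$ is the signed sum of the slopes of the pieces on $e$ that are used. These slopes have different $p$-adic valuations, so $m_e\neq0$ if some piece on $e$ is used. Also $|m_e|\le(2g-2)(1+\dots+p^n)\le4gp^n$. This is excluded, so $F$ is a forest.

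Let $n_v$ be the number of nodes $(v,c)$ at $v$. Let $E$ and $J$ be the numbers of $i$-pieces, for all $i\le n$, that contain both ends and no end of their edge, respectively. By (T2) and (T3), a linear piece of $f_0$ either lies in an $i$-piece and agrees there with $f_i$, or is horizontal at a cycle level. A component of $F$ and the $i$-pieces ending at its nodes share one class in $\RR/A$. Therefore the number of offsets of $f_0$ is at most
\begin{equation}\label{eq:euler}
\#\pi_0(F)+J\ \le\ g+\sum_vn_v-E+J .
\end{equation}

\emph{Step 2: edges.} Put $\psi_i(s)=\fl{s/p^i}-\fl{s/p^{i+1}}$. The difference $\psi_i(s)-\psi_i(s-1)$ is $1$ if $v_p(s)=i$ and $0$ otherwise, and $\psi_i(-s)=-\psi_i(s-1)$. Let $s,s'$ be the outgoing slopes of $f_i$ at the two ends of an edge. By convexity, the $i$-pieces on this edge have different slopes in $[s,-s']$. So their number is at most $-\psi_i(s-1)-\psi_i(s'-1)$. Subtracting the number of ends that lie on an $i$-piece gives the contribution to $J-E$, which is thus at most $-\psi_i(s)-\psi_i(s')$. Let $\chi_i(v)$ be the sum of $\psi_i$ over the three outgoing slopes of $f_i$ at $v$. We have shown that
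\begin{equation}\label{eq:edges}
J-E\le-\sum_v\sum_{i=0}^n\chi_i(v).
\end{equation}

\emph{Step 3: vertices.} Let $[a,b]$ be a run at $v$, let $s_j$ be the slopes of $f_a$, and put $q=p^{b+1}$. Since $\psi_i$ is monotone and slopes increase along the run,
\begin{equation}\label{eq:runsum}
\sum_{i=a}^b\chi_i(v)\ \ge\ \sum_j\sum_{i=a}^b\psi_i(s_j)\ =\ \sum_j\frac{s_j}{p^a}-\sum_j\fl{s_j/q}\ \ge\ 0 .
\end{equation}
The last inequality holds because $S=\sum s_j/p^a$ is an integer with $S\ge-1$, by \eqref{eq:run}. It is an equality only if $S=0$ and $q$ divides all $s_j$, or if $S=-1=\sum\fl{s_j/q}$.

Suppose that the left side of \eqref{eq:runsum} vanishes. We claim that $v$ is $q$-critical for $f_b$. If $f_b$ has the slopes $s_j$, this is what we just observed. Otherwise, for some $j$, let $i\in(a,b]$ be the first index at which the slope $s'$ of $f_i$ on the $j$-th edge exceeds $s_j$. Then $p^i\mid s'$ by (T1). Equality in \eqref{eq:runsum} gives $\psi_i(s')=\psi_i(s_j)$, so $p^{i+1}\mid s'$. Hence $v$ is $p^{i+1}$-critical for $f_i$. If $i<b$, then (T2) would give $f_{i+1}(v)=f_i(v)$, which is impossible inside a run. So $i=b$, and the claim follows.

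Now take a node $(v,c)$, and let $b$ be the last index with $f_b(v)\in c$. Then $b$ is the end of a run. By (T2) if $b<n$, and by (T3) if $b=n$, the vertex $v$ is not $p^{b+1}$-critical for $f_b$. So this run contributes at least $1$ to $\sum_i\chi_i(v)$. All other runs contribute at least $0$. Thus $n_v\le\sum_i\chi_i(v)$. Together with \eqref{eq:euler} and \eqref{eq:edges}, this proves the proposition.
\end{proof}

\subsection{A maximality principle}

\begin{Lemma}\label{le:max}
Let $T\subset R(K_\Gamma)$ be closed under maxima and under adding constants. Suppose that every element of $T$ has at most $g$ offsets.
\begin{itemize}
\item[(a)] Along any tangent direction, the elements of $T$ have at most $g$ slopes.
\item[(b)] Let $X$ be a curve with skeleton $\Gamma$ over a field $K$ of any residue characteristic. If $T$ contains all functions realized on $X$, then it contains no others.
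\end{itemize}
\end{Lemma}

\begin{proof}
There are no $g+1$ elements of $T$ each of which is strictly larger than all the others at some point. Indeed, as $A$ is countable, after adding small generic constants their maximum would have $g+1$ offsets.

Suppose that some functions agree at $x$ and have different slopes along a direction at $x$. After adding arbitrarily small constants, each of them is the strict maximum at some point near $x$. This proves (a).

For (b), let $f\in T$. Choose points $x_1,\dots,x_m$ that include the vertices, the break points of $f$, and an interior point of each segment between these. By convexity, the set $L$ of forms with $f_\omega\le f$, together with $0$, is the unit ball of the norm $\max_k\|\omega\|_{x_k}e^{-f(x_k)}$. By our assumptions on $K$, its reduction $\widetilde L$ has dimension $g$. It embeds into the direct sum of the spaces of meromorphic forms on the reductions at the $x_k$.

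Suppose that no summand receives the zero map. The residue field is infinite, so some $\omega\in L$ has $f_\omega=f$ at all $x_k$. Then $f_\omega=f$ by convexity, and we are done.

Otherwise there is a point $x_0$ with $f_\omega(x_0)<f(x_0)$ for all $\omega\in L$. Fix a tangent direction at each $x_k$. Gaussian elimination in $\widetilde L$ gives a basis of $L$, divided into groups $B_1,\dots,B_m$, with the following property. For $\omega\in B_k$ we have $f_\omega<f$ at $x_0,\dots,x_{k-1}$ and $f_\omega=f$ at $x_k$, and the slopes of these $f_\omega$ along the chosen direction at $x_k$ are different. Choose $\epsilon_0>\dots>\epsilon_m>0$ smaller than the gaps in all these strict inequalities. Consider $f-\epsilon_0$ and the functions $f_\omega-\epsilon_k$ for $\omega\in B_k$. At $x_0$ the first one exceeds all others, and at $x_k$ the group $B_k$ exceeds all others. A much smaller shift within each group makes each of these $g+1$ functions the strict maximum somewhere. This is a contradiction.
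\end{proof}

\section{The realizability locus}

\subsection{General curves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be the set of first terms of towers of length $N$. By Lemma~\ref{le:convex} and Proposition~\ref{prop:count}, it satisfies the hypotheses of Lemma~\ref{le:max}. By Proposition~\ref{prop:nec}, it contains the functions realized on any curve $X$ with skeleton $\Gamma$. Hence it consists of them. Since such curves exist, (a), (b) and (c) are equivalent.
\end{proof}

\begin{Ex}\label{ex:three}
Let $p=2$, and let $\Gamma$ be a general curve consisting of a vertex $v$ joined to three loops $\gamma_j$ by bridges of lengths $\ell_j$. Let $f$ vanish at $v$, rise with slope $1$ along the first two bridges, and be constant on the loops. On the third bridge, at distance $y$ from $v$, let $f=\max(-3y,\,-2x-y,\,y-c)$, where all three terms occur. So $f$ descends with slope $3$ up to $y=x$, and it violates condition i) at $v$. We claim that $f$ is realizable if and only if
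\[
x\le\mu:=\min(\ell_1,\ell_2,\lambda).
\]
If $x\le\mu$, then $f$ and the maximum of $f-\lambda$, $-\mu-2\dist(\cdot,v)$ and the functions $f(\gamma_j)-2\dist(\cdot,\gamma_j)$ form a tower of length one.

Conversely, take a tower with $f_0=f$. By (T2) and (T3), all $f_i$ agree on the loops, and none has a horizontal segment on a bridge. Let $s_j$ be the slopes of $f_1$ at $v$. For $j=1,2$, convexity gives $f_1(v)\ge-\ell_j$ and $s_j\le2$, and $s_j=2$ only if $f_1(v)=-\ell_j$. So $f_1(v)\ge-\mu$. If $f_1(v)>-\lambda$, the $s_j$ are even and $s_1+s_2\le0$, so $s_3\ge-2$. If $f_1(v)=-\lambda$, then $s_1=s_2=1$ and $s_3\ge-3$. Equality would make $v$ a $4$-inconvenient vertex and force a horizontal segment of $f_2$ at $v$. In both cases $f_1\ge-\mu-2y$ on the third bridge. Now $f_1\le f$ at $y=x$ gives $x\le\mu$.
\end{Ex}

\begin{Ex}\label{ex:wall}
Generality cannot be dropped from Theorem~\ref{thm:main}. Let $p=2$, $\lambda=\infty$ and $g=4$. Join two vertices $v,w$ by an edge of length $b$. Attach two loops to $v$ by bridges of the \emph{same} length $a$. Attach two loops to $w$ by bridges of lengths $c$ and $d$. Choose $(a,b,c,M,\rho)$ close to $(1,1,3,6,0)$, and $M\ll m_3\ll m_2\ll m_1\ll d$.

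Let $f_0,\dots,f_3$ all take the values $a+3b$, $a+3b$, $c$, $\rho$ on the four loops. On the bridges at $v$ let $f_i$ rise with slope $2^i$. Let $y$ denote the distance from $w$. On the edge $wv$ put
\begin{align*}
f_0&=3y, & f_1&=\max(6y-3b-a,\ 2y-c),\\
f_2&=\max(12y-9b-3a,\ 4y-M), & f_3&=8y-5b-7a .
\end{align*}
On the third bridge put $f_i=\max(f_i(w)-2^iy,\ c-2^i(c-y))$. On the fourth put
\begin{align*}
f_0&=\max(-5y,\ -M-4y,\ -m_3-3y,\ -m_2-2y,\ -m_1-y,\ \rho-(d-y)),\\
f_1&=\max(-c-6y,\ -M-4y,\ -m_2-2y,\ \rho-2(d-y)),\\
f_2&=\max(-M-4y,\ \rho-4(d-y)),\\
f_3&=\max(f_3(w)-8y,\ \rho-8(d-y)).
\end{align*}
The slopes of $f_i/2^i$ at $v$ are $(1,1,-3)$ for $i\le2$ and $(1,1,-1)$ for $i=3$. At $w$ they are $(3,1,-5)$, $(1,1,-3)$, $(1,-1,-1)$ and $(1,-1,-1)$. So neither $v$ nor $w$ is $2^{i+1}$-inconvenient for $f_i$. Comparing terms shows that $(f_i)$ is a tower of length $3=N$.

The eight free edge lengths and the positions of the five break points of $f_0$ vary independently. Choose these $13$ numbers linearly independent over $\QQ$. A curve of genus $4$ with an effective canonical divisor is defined over a field of transcendence degree at most $4g-4=12$ over $\mathbb F_2$. The value group of such a field has rational rank at most $12$, and its $\QQ$-span contains all these lengths. So $f_0$ is not realizable.
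\end{Ex}

\subsection{The cycle conditions on general curves}
Both negative statements in Theorem~\ref{thm:range} come from one obstruction.

\begin{Lemma}\label{le:obstr}
Suppose that $f$ has slopes $(p-1,1,-p)$ at a trivalent vertex $v$ of weight zero whose edges are bridges. Then $f$ is not realizable in residue characteristic $p$.
\end{Lemma}

\begin{proof}
The form $\eta_v$ on $\PP^1$ would have poles of orders $p$ and $2$, without residues by Lemma~\ref{le:res}. So it would be exact. But it would also have a zero of order $p-1$, which no exact form in characteristic $p$ has.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(i)]
Let $\Gamma$ be general, and let $M(\Gamma)\subset R(K_\Gamma)$ be the set defined by the cycle conditions. It is the set of towers of length zero for an auxiliary prime larger than $2g-2$. By Lemma~\ref{le:convex} and Proposition~\ref{prop:count}, it satisfies the hypotheses of Lemma~\ref{le:max}.

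We claim that all slopes of functions in $M(\Gamma)$ are at most $g-1$ in absolute value. Let $f\in M(\Gamma)$ have slope $-s<0$ along a direction $\zeta$ at an interior point $x$ of a linear piece. Choose $c$ slightly below $f(x)$ and different from the values of $f$ at vertices and break points. For $1\le m\le s$, alter $f$ so that it descends from $x$ along $\zeta$ with slope $-m$ until it reaches $c$. Keep the altered function on the set $Y$ where it is at least $c$, and replace it by $c-\dist(\cdot,Y)$ elsewhere. The result lies in $R(K_\Gamma)$. Its horizontal segments and inconvenient points are those of $f$ in $Y$, and their cycles lie in $Y$. So it belongs to $M(\Gamma)$, and the slopes $-1,\dots,-s$ all occur along $\zeta$.

A non-negative slope occurs as well, namely that of $-\dist(\cdot,\gamma)$. Here we take a cycle $\gamma$ through $x$ or, if $x$ lies on a bridge, a cycle on the side to which $\zeta$ points. By Lemma~\ref{le:max}(a) we get $s\le g-1$, as claimed.

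Let $p\ge g$. Then every element of $M(\Gamma)$ is a tower of length zero for $p$. By Lemma~\ref{le:extend}, $M(\Gamma)$ is contained in the set $T$ of first terms of towers of length $N$. By \cite[Theorem~1]{MUW}, $M(\Gamma)$ contains all functions realized on a curve with skeleton $\Gamma$ in residue characteristic zero. Lemma~\ref{le:max}(b), applied to that curve, gives $T=M(\Gamma)$. We conclude by Theorem~\ref{thm:main}.

Let $p<g$. Take a path $v_1,\dots,v_{p-1}$. Attach by bridges two loops to $v_1$ and one loop to each further $v_j$. Attach a graph of genus $g-p$ to $v_{p-1}$ by one more bridge $e$, so that the result $\Gamma$ is trivalent, and choose general lengths. Let $f$ be constant on the $p$ loops, linear on the other edges before $e$, and have slopes $(j,1,-j-1)$ at $v_j$. From the midpoint of $e$ on, continue it as a constant minus $\dist(\cdot,\gamma)$, for a cycle $\gamma$ beyond $e$. Then $f\in M(\Gamma)$, but $f$ is not realizable by Lemma~\ref{le:obstr}. So the cycle conditions are not sufficient. If they were necessary, Lemma~\ref{le:max}(b) applied to $M(\Gamma)$ would make them sufficient.
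\end{proof}

\subsection{The cycle conditions on arbitrary curves}
Now $\Gamma$ is any stable tropical curve of genus $g$.

\begin{Prop}\label{prop:allnec}
If $p=0$ or $p\ge2g-3$, then every $f=f_\omega$ satisfies the cycle conditions.
\end{Prop}

\begin{proof}
We have $f\ge\log|r_e|$ on each edge $e$, with equality on horizontal segments. So ii) follows from Lemma~\ref{le:res}.

Suppose that an inconvenient point $v$ violates i). By the same lemma, all residues of $\eta_v$ vanish. Let $s_1,\dots,s_k$ be the positive slopes at $v$, and let $d$ be their sum. The form $\eta_v$ on $\PP^1$ has $d+k-2$ zeros, one of which has order at least $d$. Hence $k\ge2$.

The $k$ ascending edges lead into different components $Y_j$ of $\{f>f(v)\}$, since otherwise i) would hold. Summing $K_\Gamma+\dv(f)\ge0$ over $Y_j$ gives $s_j\le2g(Y_j)-1$, where the genus includes the weights. After shortening their other open ends, the $Y_j$ form together with $v$ a proper connected closed subgraph of genus $\sum g(Y_j)$. By stability this genus is at most $g-1$. Thus $d\le2g-4$.

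By our assumption on $p$, it follows that $\eta_v=d\Phi$ for a rational function $\Phi$ of degree $d$ all of whose ramification is tame. Then every zero of $\eta_v$ has order less than $d$, a contradiction.
\end{proof}

We obtain sufficiency from necessity by specializing from characteristic zero.

\begin{proof}[Proof of Theorem~\ref{thm:range}(ii)]
Let $p\le2g-4$. Join a vertex $v$ of weight zero to three leaves of weights $g-2$, $1$, $1$. Let $f$ have slopes $(p-1,1,-p)$ at $v$, be linear on the first two edges, and rise with slope $1$ from the midpoint of the third. Then $f\in R(K_\Gamma)$ satisfies the cycle conditions, and it is not realizable by Lemma~\ref{le:obstr}.

Let $p\ge2g-3$. Let $\overline\cM$ be Hassett's stack over $\ZZ_{(p)}$ of genus $g$ curves with $2g-2$ points of weight $1/(2g-2)$. It is smooth and proper with normal crossing boundary \cite{Has}. Its cone complex parametrizes tropical curves with $2g-2$ labelled points \cite{Uli}. In the locus of smooth curves, let $Z$ be the closed substack where the points form a canonical divisor. Then $Z_\QQ$ has pure dimension $4g-4$. Let $\cR$ be the subset of the cone complex defined by the cycle conditions. By \cite[Theorems~1 and~2]{MUW}, it is the tropicalization of $Z$ in residue characteristic zero, and it is a rational polyhedral complex of dimension $4g-4$.

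Choose a unimodular refinement of the barycentric subdivision in which $\cR$ is a subcomplex. It defines a proper toroidal modification $\cM'\to\overline\cM$ with strata $O_\tau$. Let $Z'$ be the closure of $Z_\QQ$ in $\cM'$. If $Z'$ meets $O_\tau$, in either characteristic, then $\tau\subset\cR$. Indeed, a point of $Z'\cap O_\tau$ is the centre of a point of $Z_\QQ$ over a discretely valued field. The tropicalization of that point lies in the relative interior of $\tau$, and it lies in $\cR$ by Proposition~\ref{prop:allnec}.

Let $\tau$ be a maximal cone of $\cR$. We must show that all its points are realizable. Replacing a vertex weight by short loops on which $f$ is constant preserves the cycle conditions. So the curves in the interior of $\tau$ have all weights zero. The corresponding stratum of $\overline\cM$ is a finite quotient of a product of affine configuration spaces of points on $\PP^1$, and $O_\tau$ is affine over it. Hence $O_\tau$ has an affine coarse space.

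By the maximality of $\tau$, the intersection $Z'\cap O_\tau$ is closed in $\cM'$, so it is proper over $\ZZ_{(p)}$. Its fibres are therefore finite. It has a point in characteristic zero by \cite[Theorem~1]{MUW}. So it has a geometric point $z$ in characteristic $p$, which is isolated in its fibre.

Let $x_1,\dots,x_d$ be local equations of the boundary at $z$, where $d=\dim\tau\le4g-4$. Let $B$ be the completed strict henselization of $Z'$ at $z$, and let $W$ be the Witt ring of $\overline{\mathbb F}_p$. The ring $B$ has dimension $4g-3$, and $B/(p,x_1,\dots,x_d)$ is Artinian. So $B$ is finite over $W[[x_1,\dots,x_d]]$. Comparing dimensions shows that $d=4g-4$ and that $W[[x_1,\dots,x_d]]\to B$ is injective.

For $w\in\tau=\RR_{\ge0}^d$, the formula
\[
\sum c_\alpha x^\alpha\longmapsto\min_\alpha\bigl(\lambda v_p(c_\alpha)+\alpha\cdot w\bigr)
\]
defines a valuation on $W[[x_1,\dots,x_d]]$. Its support is $(p)$ if $\lambda=\infty$ and zero otherwise. By lying over, it extends to a non-negative valuation on $B$. This gives a point of $Z'$ over a valued field with $\val(p)=\lambda$. No $x_i$ vanishes at this point, so it is a smooth curve and lies in $Z$. Its tropicalization is $w$.
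\end{proof}

\subsection{Algorithmic aspects}
Theorem~\ref{thm:main} computes the tropicalization of $|K_X|$ for any curve $X$ with general skeleton, as follows.
\begin{itemize}
\item[i)] On each edge, write $f_i$ as a maximum of linear functions with slopes between $-p^i(2g-2)$ and $p^i(2g-2)$, for $0\le i\le N$.
\item[ii)] List the finitely many combinatorial types. A type records which slopes occur, the order of the break points on each edge, where $f_i-f_{i+1}$ equals $0$ or $\lambda$, and the cycles used in (T3).
\item[iii)] For each type, the tower conditions are finitely many linear equations and inequalities in the constant terms, the edge lengths and $\lambda$.
\end{itemize}
The realizable functions are the union of the projections of these polyhedra to $f_0$. We make no claim about efficiency.

\end{document}
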